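\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\so}{\sum_{n\ \mathrm{odd}}}
\newcommand{\se}{\sum_{m\ \mathrm{even}}}

\title{The large $N$ equations of the multichannel Kondo model: critical exponents and residual entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the non-linear equations derived by Parcollet, Georges, Kotliar and Sengupta for the $SU(N)$ Kondo model with $\gamma N$ channels as $N\to\infty$, and we prove their predictions for the Green functions and the residual entropy. Solutions exist for every coupling, filling and temperature. At low temperature every solution has the conformal form, with exponents $1/(1+\gamma)$ and $\gamma/(1+\gamma)$ and an asymmetry determined by the filling, and its entropy tends to an explicit positive limit. Neither a flat band nor a scaling form is assumed, and the errors decay like powers.
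\end{abstract}

2020 {\it Mathematics Subject Classification}: primary 82B10; secondary 30E20, 45G15.

Keywords: Kondo model, Dyson equation, Pick function, exponentially convex function

\section{Introduction and main results}

Correlation functions at inverse temperature $\beta$ are functions of the form
\[
u(\tau)=\int_{\mathbb R}e^{-\tau E}\,dm_u(E),\qquad 0\le\tau\le\beta,
\]
where $m_u$ is a positive measure and $\|u\|:=u(0)+u(\beta)<\infty$. They form a convex cone $\E$, which is closed under products. With $h=\pi/\beta$ we write
\begin{equation}\label{eq:spec}
\widehat u_n=\int_0^\beta e^{inh\tau}u(\tau)\,d\tau
=\int\frac{1-(-1)^ne^{-\beta E}}{E-inh}\,dm_u(E),\qquad n\in\mathbb Z.
\end{equation}
Odd $n$ correspond to fermions and even $n$ to bosons.

The multichannel Kondo model of Nozi\`eres and Blandin \cite{nb} describes a spin coupled to several bands of electrons. It is the standard example of a quantum impurity which is not a Fermi liquid, and conformal field theory predicts fractional exponents and a positive entropy at zero temperature, see \cite{al}. In \cite{pgks} Parcollet, Georges, Kotliar and Sengupta considered an $SU(N)$ spin made of $qN$ fermions and coupled to $\gamma N$ bands. For $N\to\infty$ they arrived at the following problem.

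The band is described by an even finite positive measure $\mu$ on $\mathbb R$. We assume only that it is metallic, in the sense that near $0$ it has a density $\kappa+O(E^2)$ with $\kappa>0$. Put
\[
g(\tau)=\int\frac{e^{-\tau E}}{1+e^{-\beta E}}\,d\mu(E),\qquad
S(\omega)=\int\frac{\omega\,d\mu(E)}{E^2+\omega^2},
\]
so that $g(\beta-\tau)=g(\tau)$ and $\widehat g_n=iS(nh)$ for odd $n$. Let $J,\gamma>0$ and $0<q<1$. A {\it solution} is a triple $(F,B,\lambda)\in\E\times\E\times\mathbb R$ such that $F(\beta)=q$ and, with $\Sigma=\gamma gB$ and $\Pi=gF$,
\begin{equation}\label{eq:main}
\begin{aligned}
1/\widehat F_n&=-inh-\lambda-\widehat\Sigma_n,&& n\text{ odd},\\
1/(J+\widehat B_n)&=1/J-\widehat\Pi_n,&& n\text{ even}.
\end{aligned}
\end{equation}
In the notation of \cite{pgks} we have $G_f=-F$, $G_B=J\delta+B$ and $G_0=-g$. The instantaneous part of the fermionic self-energy is absorbed in $\lambda$.

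The behaviour for $\beta\to\infty$ was found in \cite{pgks} by inserting a scaling form in the equations. It was supported by numerical solutions and by comparison with conformal field theory. The same exponents had been obtained by M\"uller-Hartmann \cite{mh} and by Cox and Ruckenstein \cite{cr} for the related non-crossing equations, which reduce to differential equations for a flat band at zero temperature. The relations between filling, asymmetry and entropy found in \cite{pgks} were later carried over to the Sachdev--Ye--Kitaev models, see \cite{gps},\cite{gkst}.

We know of no earlier proof that (\ref{eq:main}) has solutions, or that its solutions must approach the scaling form. We prove both. A solution is called {\it symmetric} if $F$ and $B$ are invariant under $\tau\mapsto\beta-\tau$.

\begin{thm}\label{thm:a}
For all $\beta,J,\gamma>0$ and $0<q<1$ there exists a solution. For $q=1/2$ there is exactly one symmetric solution.
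\end{thm}

For the next two theorems we fix $\mu,J,\gamma,q$ and put
\[
\theta=\frac1{1+\gamma},\qquad \vartheta=\min(\theta,1-\theta),\qquad
\alpha=\alpha(q)=\log\frac{\sin\pi\theta(1-q)}{\sin\pi\theta q}.
\]
Unless otherwise stated, constants depend only on $\mu,J,\gamma,q$. We write $a\asymp b$ if $a/b$ lies between two positive constants, and $d=\min(\tau,\beta-\tau)$.

\begin{thm}\label{thm:b}
For every solution with $\beta$ sufficiently large there are numbers $A,A'\asymp1$ such that for $d\ge1$
\begin{align*}
F(\tau)&=A\,e^{-\alpha(\tau/\beta-1/2)}\Big(\frac{h}{\sin h\tau}\Big)^{\theta}\big(1+O(d^{-\vartheta^2/2})\big),\\
B(\tau)&=A'e^{-\alpha(\tau/\beta-1/2)}\Big(\frac{h}{\sin h\tau}\Big)^{1-\theta}\big(1+O(d^{-\vartheta^2/2})\big).
\end{align*}
Their product is
\begin{equation}\label{eq:AA}
AA'=\frac{\theta\,\sin\pi\theta q\,\sin\pi\theta(1-q)}{\pi\kappa\sin\pi\theta}+O(\beta^{-\vartheta}).
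\end{equation}
\end{thm}

To define the entropy, let $x_n$ denote the right-hand side of (\ref{eq:main}) and let $y_n=1/x_n$. Put $z_n=y_n=\widehat F_n$ for odd $n$ and $z_n=y_n-J=\widehat B_n$ for even $n$. For a function $K$ we write
\[
I[K]=\frac{i\gamma}{\beta}\so\ \se K((n-m)h)\,z_nz_m .
\]
Sums which do not converge absolutely are taken symmetrically, and logarithms are principal. The impurity free energy per flavour is $\Phi/\beta$, where
\begin{equation}\label{eq:Phi}
\begin{aligned}
\Phi={}&-\log2+\beta\lambda(q-\tfrac12)+\so\big[\log(-inhy_n)+1+(inh+\lambda)y_n\big]\\
&-\gamma\se\big[\log(y_m/J)+1-y_m/J\big]+I[S].
\end{aligned}
\end{equation}
This is the Luttinger--Ward form of the free energy, cf. \cite{lw}. The equations for a solution say that $\Phi$ is stationary in the variables $\beta\lambda$, $hy_n$ ($n$ odd) and $y_m$ ($m$ even). When these are fixed, $\beta$ occurs only in the argument of $S$. The {\it entropy} $s=\beta\,\partial\Phi/\partial\beta-\Phi$ of a solution is therefore defined by
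\begin{equation}\label{eq:s}
s=-I[\omega S'(\omega)]-\Phi .
\end{equation}

\begin{thm}\label{thm:c}
For $\beta\to\infty$ the entropy of every solution satisfies
\[
s=\int_0^q\log\frac{\sin\pi\theta(1-t)}{\sin\pi\theta t}\,dt+O(\beta^{-\vartheta}).
\]
\end{thm}

The integral is positive and independent of $J$ and $\mu$, and it is the value predicted in \cite{pgks}. Our results concern the equations (\ref{eq:main}); we do not justify their derivation from the model with finite $N$. We do not prove uniqueness among non-symmetric solutions, and Theorems \ref{thm:b} and \ref{thm:c} do not need it.

Theorem \ref{thm:a} is proved in Section 2. In Section 3 we show that $(x_n)$ nearly satisfies a recursion of the type $x_{n+1}-x_{n-1}=c_n/x_n$, and we express $q$ by the ratios $x_{n+2}/x_n$. The recursion is useful only where $x_n$ is small. The main point of Section 4 is that this is so at all low frequencies, because otherwise $q$ would lie outside $]0,1[$. Theorem \ref{thm:c} is proved in Section 5.

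\section{A transformation whose fixed points are solutions}

The set $\E_R=\{u\in\E:\|u\|\le R\}$ is convex and compact in $L^2(0,\beta)$. In fact, its elements are bounded by $R$, the measures $(1+e^{-\beta E})m_u$ have mass at most $R$, and their vague convergence implies pointwise convergence on $]0,\beta[$. Put $g_0=g(0)=\mu(\mathbb R)/2$, so that $\|gu\|=g_0\|u\|$.

\begin{lem}\label{lem:F}
Let $\Sigma\in\E$ and $\lambda\in\mathbb R$. The first equation of (\ref{eq:main}) defines $F\in\E$, and $\rho=(1+e^{-\beta E})m_F$ is a probability measure with mean $-\lambda$ and variance $\|\Sigma\|$. Moreover
\begin{equation}\label{eq:hyb}
\int_0^\beta\Sigma(\tau)F(\beta-\tau)\,d\tau\le\tfrac12\|\Sigma\|^{1/2}.
\end{equation}
There is exactly one $\lambda$ with $F(\beta)=q$. This $\lambda$ and the corresponding $F$ depend continuously on $\Sigma\in\E_R$.
\end{lem}

\begin{proof}
Let $\nu=(1+e^{-\beta E})m_\Sigma$. On $\mathbb C\oplus L^2(\nu)$ consider the self-adjoint operator
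\[
H(c,u)=\Big(-\lambda c+\int u\,d\nu,\ c+Eu\Big)
\]
and the vectors $e=(1,0)$, $v=(0,1)$. For odd $n$ the resolvent $R_n=(H-inh)^{-1}$ satisfies
\[
\langle R_ne,e\rangle=\frac1{-inh-\lambda-\widehat\Sigma_n},\qquad
\langle R_ne,v\rangle=-\widehat\Sigma_n\langle R_ne,e\rangle .
\]
We can thus take for $\rho$ the spectral measure of $e$. Its mean and variance are read off from $He=-\lambda e+v$. By Parseval's formula the integral in (\ref{eq:hyb}) is
\[
-\frac1\beta\so\widehat\Sigma_n\widehat F_n=\tfrac12\langle\tanh(\beta H/2)e,v\rangle\le\tfrac12\|\Sigma\|^{1/2}.
\]
Next,
\begin{equation}\label{eq:fill}
F(\beta)=\int\frac{d\rho(E)}{1+e^{\beta E}}=\frac12-\frac1\beta\so\Re\widehat F_n .
\end{equation}
This is continuous in $(\Sigma,\lambda)$, since $\Re\widehat F_n=O(n^{-2})$ uniformly on bounded sets. Its derivative in $\lambda$ is $-\beta^{-1}\sum\widehat F_n^2=\int_0^\beta F(\tau)F(\beta-\tau)\,d\tau>0$. By Chebyshev's inequality it tends to $0$ and $1$ for $\lambda\to-\infty$ and $+\infty$. This gives the assertions about $\lambda$, and the continuity of $F$ follows from $|\widehat F_n|\le1/|nh|$.
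\end{proof}

The next lemma uses the interlacing of zeros and poles to keep a reciprocal inside a cone of transforms of positive measures, as in \cite[Section 2]{bd}.

\begin{lem}\label{lem:B}
Let $\Pi\in\E$ and $b=1/J-\widehat\Pi_0>0$. The second equation of (\ref{eq:main}) defines $B\in\E$ with $\|B\|\le2J\|\Pi\|/b$.
\end{lem}

\begin{proof}
In terms of $\beta$-periodic convolution we have $B=\sum_{k\ge1}J^{k+1}\Pi^{*k}$, so $0\le B\le J\|\Pi\|/b$. By uniform approximation and the compactness of $\E_R$, we may assume that $m_\Pi$ has finitely many mass points $E_j\ne0$. Then $1/J-\widehat\Pi_n$ is the value at $\zeta=inh$ of $-\zeta U(\zeta)$, where
\[
U(\zeta)=-\frac b\zeta+\sum_j\frac{\nu_j}{E_j-\zeta},\qquad \nu_j=m_\Pi(\{E_j\})\frac{1-e^{-\beta E_j}}{E_j}>0 .
\]
The Pick function $U$ has one zero $t_k$ between any two consecutive poles and no other zeros, and $U'(t_k)>0$. Hence
\[
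\frac{-1}{\zeta U(\zeta)}=J+\sum_k\frac{1}{t_kU'(t_k)(t_k-\zeta)},\qquad
B(\tau)=\sum_k\frac{e^{-\tau t_k}}{t_kU'(t_k)(1-e^{-\beta t_k})},
\]
and the coefficients in the last sum are positive.
\end{proof}

\begin{lem}\label{lem:bound}
Every solution satisfies $\|B\|\le C_0:=J^2g_0(2+1/\gamma)$. For $\beta\ge1$ also $|\lambda|\le C$.
\end{lem}

\begin{proof}
We evaluate $B=J^2\Pi+J\,\Pi*B$ at $0$ and $\beta$. By the symmetry of $g$ and (\ref{eq:hyb}),
\[
\|B\|=J^2g_0+\frac{2J}\gamma\int_0^\beta\Sigma(\tau)F(\beta-\tau)\,d\tau\le J^2g_0+J\sqrt{g_0\|B\|/\gamma}.
\]
This gives the first bound. The variance of $\rho$ is therefore bounded, and the second bound follows from (\ref{eq:fill}) and Chebyshev's inequality.
\end{proof}

{\it Proof of Theorem \ref{thm:a}.}
Fix $0<\varepsilon<1/(J+\beta C_0)$ and $R=2Jg_0/\varepsilon$. For $B\in\E_R$ let $F$ be given by Lemma \ref{lem:F} with $\Sigma=\gamma gB$ and $F(\beta)=q$. Put $\Pi=gF$ and $J'=\min(J,1/(\widehat\Pi_0+\varepsilon))$, and let $TB$ be given by Lemma \ref{lem:B} with $J'$ in place of $J$.

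Then $T$ maps $\E_R$ into itself. It is continuous, because the even coefficients of $TB$ are $J'\widehat\Pi_n/(1/J'-\widehat\Pi_n)$, with denominators of modulus at least $\varepsilon$. By Schauder's theorem $T$ has a fixed point, which is a solution for the coupling $J'$. If $J'<J$, then $J'+\widehat B_0=1/\varepsilon$, contrary to Lemma \ref{lem:bound}. Hence $J'=J$. (Pick functions and Schauder's theorem are combined for another Dyson equation in \cite{ckp}.)

If $q=1/2$ and $B$ is symmetric, then $\lambda=0$, and $F$ and $TB$ are symmetric. Hence a symmetric solution exists. For such a solution $y_n$ is positive for even $n$, and $-iny_n$ is positive for odd $n$. If $\delta$ denotes the difference of two symmetric solutions with sequences $y,y'$, then Parseval's formula gives
\[
\beta\int_0^\beta g\,\delta B\,\delta F\,d\tau
=\frac1\gamma\so\frac{|\delta\widehat F_n|^2}{y_ny_n'}=\se\frac{|\delta\widehat B_m|^2}{y_my_m'} .
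\]
The terms of the first sum are $\le0$ and those of the second are $\ge0$, so all of them vanish.\hfill$\square$

\section{A recursion and a formula for the filling}

From now on $h\le1/4$. We write $\omega_n=(|n|+1)h$ and
\[
P_n=x_nx_{n+1},\qquad \ell_n=\log x_{n+2}-\log x_n,\qquad\text{so that}\quad e^{\ell_n}=P_{n+1}/P_n .
\]
Since $x_{-n}=\overline{x_n}$, we have $P_{-n-1}=\overline{P_n}$ and $\ell_{-n-2}=-\overline{\ell_n}$. By (\ref{eq:spec}) and Lemma \ref{lem:bound}
\begin{equation}\label{eq:z}
|z_n|\le C/\omega_n\quad(n\in\mathbb Z),\qquad |z_{n+2}-z_n|\le C/(n\omega_n)\quad(n\ge1).
\end{equation}
For odd $n>0$ we have $\Im x_n<0$. For even $m$ we have $\Re z_m\ge0$, $\Re x_m>0$ and $|x_m|\le2/J$, the last two because $|\widehat\Pi_m|\le\widehat\Pi_0<1/J$.

\begin{lem}\label{lem:ell}
For $n\ge1$ we have $|\ell_n|\le C/n$.
\end{lem}

\begin{proof}
For either parity, (\ref{eq:spec}) gives $x_n=x(inh)$ for $n\ge1$, with $x$ holomorphic in the upper half-plane. For odd $n$ we have $\Im x<0$. For even $n$ we have $x(\zeta)/\zeta=b/\zeta-\int d\nu(E)/(E-\zeta)$ with $b>0$ and $\nu\ge0$, as in Lemma \ref{lem:B}, so $\Im(x(\zeta)/\zeta)<0$. In both cases $\log x$ has bounded imaginary part. Its derivative is therefore $O(1/\Im\zeta)$.
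\end{proof}

The following recursion is a finite temperature counterpart of the differential equations of \cite{mh}. Put $\gamma_n=1$ for odd $n$ and $\gamma_n=\gamma$ for even $n$.

\begin{lem}\label{lem:rec}
For all $n$
\begin{equation}\label{eq:rec}
x_{n+1}-x_{n-1}=-2ih(\kappa\gamma_ny_n+r_n),\qquad |r_n|\le C,
\end{equation}
and consequently
\begin{equation}\label{eq:P}
P_n-P_{n-1}=-2ih\kappa\gamma_n+O(h|x_n|).
\end{equation}
For odd $n$ we have $r_n=r+O(\sqrt{\omega_n})$, where $r=\Re r_1$.
\end{lem}

\begin{proof}
Let $k(\tau)=h^{-1}g(\tau)\sin h\tau-\kappa$. The kernel defining $g$ is at most $e^{-d|E|}$, and its integral against $dE$ is $h/\sin h\tau$. For $d\ge1$ this gives
\[
|k(\tau)|\le d\int e^{-d|E|}\,|d\mu(E)-\kappa\,dE|\le Cd^{-2},
\]
and $k$ is bounded for $d\le1$.

Since $e^{ih\tau}-e^{-ih\tau}=2i\sin h\tau$, we get (\ref{eq:rec}) with $r_n=\widehat{(kF)}_n$ for odd $n$ and $r_n=1-\gamma\kappa J+\gamma\widehat{(kB)}_n$ for even $n$. These are bounded because $F$ and $B$ are. For odd $n$ we have $|e^{inh\tau}-e^{ih\tau}|\le\sqrt{2\omega_nd}$, so $r_n-r_1=O(\sqrt{\omega_n})$. Finally $r_{-1}=\overline{r_1}$.
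\end{proof}

We next give discrete forms of the identities which express invariance under translation and dilation of the frequency. For a sequence $u$ let
\[
(\D_0u)_n=u_{n+2}-u_{n-2},\qquad (\D_1u)_n=\tfrac14\big[(n+1)u_{n+2}-(n-1)u_{n-2}\big].
\]

\begin{lem}\label{lem:ward}
Let $V(\omega)=\omega S(\omega)$ and $K(\omega)=\big(V(\omega+2h)-V(\omega-2h)\big)/4h$. The numbers
\[
W_j=\so z_n(\D_j\widehat\Sigma)_n-\gamma\se z_m(\D_j\widehat\Pi)_m
\]
satisfy $W_0=0$ and $W_1=I[K]$.
\end{lem}

\begin{proof}
With $S_l=S(lh)$, Parseval's formula gives
\begin{equation}\label{eq:conv}
\widehat\Sigma_n=\frac{i\gamma}\beta\se S_{n-m}z_m,\qquad
\widehat\Pi_m=-\frac i\beta\so S_{n-m}z_n .
\end{equation}
We insert this in $W_j$. With $l=n-m$, the coefficient of $i\gamma\beta^{-1}z_nz_m$ is $0$ for $j=0$ and $\frac14[(l+2)S_{l+2}-(l-2)S_{l-2}]=K(lh)$ for $j=1$.

To justify the rearrangement we fix $\beta$ and restrict both indices to $[-R,R]$. We have $z_n=O(1/|n|)$, $S_l=O(1/|l|)$ and $S_{l+2}-S_{l-2}=O(l^{-2})$. The terms with $|n|\le R<|m|$ in the first iterated sum are thus $O(|m|^{-1}l^{-2}+|nml|^{-1})$, and their sum tends to $0$ as $R\to\infty$. The second sum is treated in the same way.
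\end{proof}

Let $f(\ell)=\sinh\ell-\ell$. Put $\varepsilon_n=1$ for odd $n$ and $\varepsilon_n=-\gamma$ for even $n$. The next formula is an exact version, at positive temperature, of the Luttinger sum rule used in \cite{pgks}.

\begin{prop}\label{prop:q}
Every solution satisfies
\begin{equation}\label{eq:lutt}
\sum_{n\in\mathbb Z}\varepsilon_nf(\ell_n)=2\pi iq .
\end{equation}
For $|n+1|\ge2$ the terms are $O(|n|^{-3})$, uniformly in the solution and in $\beta$.
\end{prop}

\begin{proof}
We have $\D_0\widehat\Sigma=-4ih-\D_0x$ at odd indices and $\D_0\widehat\Pi=-\D_0x$ at even indices. Furthermore $\sum_m(\D_0x)_m=0$ over even $m$, because $x_m\to1/J$, and $h\so y_n=\pi(\frac12-q)$ by (\ref{eq:fill}). Thus $W_0=0$ reads
\[
\sum_n\varepsilon_n\big(e^{\ell_n}-e^{-\ell_{n-2}}\big)=-4\pi i(\tfrac12-q).
\]
Since $\ell_n\to0$, this means $\sum\varepsilon_n\sinh\ell_n=-2\pi i(\frac12-q)$. The sum of the $\ell_n$ telescopes, to $-i\pi$ over odd $n$ and to $0$ over even $n$. This proves (\ref{eq:lutt}), and the bound follows from Lemma \ref{lem:ell}.
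\end{proof}

\section{The recursion at low temperature}

\begin{lem}\label{lem:four}
Let $n$ be odd with $0<nh\le1$. Then
\begin{enumerate}
\item[(i)] $|x_n|\le C\log(2/nh)$, and $|P_m-\Re P_0|\le Cnh(1+|x_n|)$ for $0\le m\le n$.
\item[(ii)] $-\Im x_n=\gamma\kappa h\sum_{m\ \mathrm{even},\,|m|<n}\Re y_m+O(nh)$, and this is bounded.
\item[(iii)] $(nh|y_n|)^2\le C/\log(2/nh)$.
\item[(iv)] $\Im x_{n-1}=-(n-1)h\big(r+O(|y_n|+\sqrt{\omega_n})\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). By (\ref{eq:z}) and (\ref{eq:rec}) we have $|x_m-x_n|\le C(1+\log(n/m))$ for odd $m$ with $1\le m\le n$. Moreover $x_n$ is bounded for $1/2\le nh\le1$ by (\ref{eq:main}). This gives the first estimate, and also $\sum_{m=0}^n(1+|x_m|)\le Cn(1+|x_n|)$. The second estimate follows by summing (\ref{eq:P}), which for the index $0$ shows that $\Im P_0=O(h)$.

(ii). We sum (\ref{eq:rec}) over the even indices between $-n$ and $n$. The result is bounded since $h\se\Re z_m=\pi\|B\|/2$.

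(iii). We sum the real part of (\ref{eq:rec}) over the odd indices $k$ with $0<kh\le1$. As $x_m$ is bounded for even $m$, we get $h\sum_k\Im y_k\le C$. The numbers
\[
kh\,\Im y_k=\int\frac{k^2h^2}{E^2+k^2h^2}\,d\rho(E)
\]
increase with $k$ and are at most 1. Hence $nh\,\Im y_n\le C/\log(2/nh)$. Finally $(nh|y_n|)^2\le nh\,\Im y_n$ by the Cauchy--Schwarz inequality.

(iv). The case $n=1$ is clear since $x_0$ is real. In general $\Im x_{n-1}=-2h\sum_k\Re(\kappa y_k+r_k)$, where $k$ is odd and $0<k<n$. Here
\[
|\Re y_k-\Re y_n|\le\int\frac{|E|}{E^2+k^2h^2}\,\frac{n^2h^2}{E^2+n^2h^2}\,d\rho(E),
\]
and $2h\sum_k|E|/(E^2+k^2h^2)\le\frac\pi2\tanh(\beta|E|/2)\le\frac\pi2$. Replacing every $y_k$ by $y_n$ therefore changes $\Im x_{n-1}$ by $O(nh\,\Im y_n)$.
\end{proof}

We can now show that no spectral weight condenses at zero energy.

\begin{prop}\label{prop:cond}
For each $\eta>0$ there is $\delta>0$ such that every solution satisfies $\omega_n|y_n|\le\eta$ whenever $\omega_n\le\delta$.
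\end{prop}

\begin{proof}
For odd $n$ this follows from Lemma \ref{lem:four} (iii). Assume that there is a sequence of solutions and of even indices $n_*\ge0$ with $\omega_{n_*}\to0$ and $\omega_{n_*}|y_{n_*}|>\eta$. In particular $h\to0$.

Let $\sigma=(1-e^{-\beta E})m_B$, a signed measure of total variation at most $C_0$. Passing to a subsequence we may assume that $r\to r_\infty$, and that $\rho\to\rho_\infty$ and $\sigma\to\sigma_\infty$ vaguely. When $nh\to\omega>0$, the numbers $x_n$ remain bounded. They converge locally uniformly, to $a(\omega)$ for odd $n$ and to $b(\omega)$ for even $n$, where
\[
\frac1{a(\omega)}=\int\frac{d\rho_\infty(E)}{E-i\omega},\qquad
\frac1{b(\omega)}=J+\int\frac{d\sigma_\infty(E)}{E-i\omega}.
\]
Summing (\ref{eq:rec}) and passing to the limit, we get on $]0,1[$
\begin{equation}\label{eq:ode}
a'=-i\gamma\kappa/b+O(1),\qquad b'=-i(\kappa/a+r_\infty)+O(\sqrt\omega).
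\end{equation}

\medskip
1. {\it The function $-\Im a$ has a positive lower bound near $0$.}
Fix $0<\omega<1$. We claim that
\begin{equation}\label{eq:weight}
\liminf\ h\sum_{m\ \mathrm{even},\ 0\le mh<\omega}\Re y_m\ge\pi\eta/16 .
\end{equation}
This is clear when $n_*=0$. If $n_*>0$, then
\[
n_*h|z_{n_*}|\le|\sigma|([-\omega,\omega])+C_0n_*h/\omega,
\]
so $\liminf|\sigma|([-\omega,\omega])\ge\eta/2$. Now $\Re y_m\ge\int|E|(E^2+m^2h^2)^{-1}d|\sigma|(E)$, and for $0<|E|\le\omega$
\[
h\sum_m\frac{|E|}{E^2+m^2h^2}\ge\frac12\int_0^\omega\frac{|E|\,dt}{E^2+t^2}\ge\frac\pi8 .
\]
This proves (\ref{eq:weight}). By Lemma \ref{lem:four} (ii) we get $-\Im a(\omega)\ge\gamma\kappa\pi\eta/16-C\omega$.

\medskip
2. {\it We may assume that $r_\infty>0$ and that $\Re a(\omega)\to-\infty$ as $\omega\to0$.}
By step 1, $1/a$ is bounded near $0$. By (\ref{eq:ode}) and Lemma \ref{lem:four} (iv) we therefore have $b(\omega)=b_0+O(\omega)$ with $b_0$ real. By Lemma \ref{lem:four} (i) we have $a=O(\log(1/\omega))$ and $\Im(ab)\to0$. Hence $b_0\Im a\to0$, so $b_0=0$.

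It follows that the real number $c=\sigma_\infty(\{0\})=\lim_{\omega\to0}(-i\omega/b)$ is not zero. The reflection $\tau\mapsto\beta-\tau$, $\lambda\mapsto-\lambda$ takes solutions to solutions and replaces $(q,c)$ by $(1-q,-c)$, so we may assume $c>0$. Then $a'=(\gamma\kappa c+o(1))/\omega$, and $\Re a\to-\infty$. This in turn gives $b'\to-ir_\infty$, so $r_\infty=1/c$.

\medskip
3. {\it For each fixed odd $n>0$ we have $\Re x_n\to-\infty$.}
By Lemma \ref{lem:four} (iv) there are $R,\delta_0>0$ such that, far out in the sequence, $\Im y_{n-1}>0$ whenever $n\ge3$ is odd, $nh\le\delta_0$ and $|x_n|\ge R$. For such $n$, (\ref{eq:rec}) gives
\[
\Re x_{n-2}=\Re x_n-2h\gamma\kappa\,\Im y_{n-1}+O(h)\le\Re x_n+Ch .
\]
Let $\omega<\delta_0$ be so small that $\Re a(\omega)+C\omega<-R$. Downward induction, starting from the largest odd index below $\omega/h$, gives $\limsup\Re x_n\le\Re a(\omega)+C\omega$ for each fixed odd $n>0$. Now let $\omega\to0$.

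\medskip
4. {\it The filling is at least 1.}
For fixed odd $n>0$ both $\Im x_n$ and $x_{n+2}-x_n$ are bounded. By step 3 we get $\ell_n\to0$ and $\ell_{-1}=2i\arg x_1\to-2\pi i$. By dominated convergence the odd terms of (\ref{eq:lutt}) have a sum tending to $2\pi i$.

For fixed even $m$, (\ref{eq:rec}) and step 3 give $x_m=x_0-imh(r_\infty+o(1))$. We may assume $x_0/(hr_\infty)\to t$, and $0<t\le\infty$ by (\ref{eq:z}). If $t=\infty$, then $\ell_m\to0$ and (\ref{eq:lutt}) gives $q=1$. Otherwise $\ell_m\to\log(t-i(m+2))-\log(t-im)$. These limits have the sum $-i\pi$, and their hyperbolic sines have the sum
\[
-2i\se\frac t{t^2+m^2}=-i\pi\coth\frac{\pi t}2 .
\]
Thus $q=1+\gamma/(e^{\pi t}-1)$. In both cases we have a contradiction.
\end{proof}

\begin{cor}\label{cor:small}
For large $\beta$ we have $|P_0|\le Ch$. Moreover $\sup_{\omega_n\le\delta}|x_n|\to0$ as $\delta\to0$, uniformly over all solutions.
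\end{cor}

\begin{proof}
Assume that $|P_0|/h\to\infty$ along a sequence with $h\to0$. By (\ref{eq:rec})
\[
P_{n+1}/P_n-1=(x_{n+2}-x_n)y_n=O(h/|P_n|+h|y_n|).
\]
Since $|P_{-1}|=|P_0|$, induction and Proposition \ref{prop:cond} give $e^{\ell_n}\to1$ for each $n\ge-1$. For $n\ge0$ we have $|\Im\ell_n|<\pi$, so $\ell_n\to0$. The only possible limit points of $\ell_{-1}$ are $0$ and $-2\pi i$. Then (\ref{eq:lutt}) gives $q=0$ or $q=1$, which is impossible.

Let now $n>0$ be odd with $\omega_{n+1}\le\delta$, where $\delta$ corresponds to a small $\eta$ in Proposition \ref{prop:cond}. By Lemma \ref{lem:four} (i), both $|x_n|=|P_ny_{n+1}|$ and $|x_{n-1}|=|P_{n-1}y_n|$ are at most $C\eta(1+|x_n|)$. They are therefore $O(\eta)$.
\end{proof}

Without its error term, the recursion (\ref{eq:P}) can be solved explicitly. Put $\theta_n=\theta$ for even $n$ and $\theta_n=1-\theta$ for odd $n$. For real $\xi$ define
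\[
p_n=n+1-\theta_n+i\xi,\qquad
w_n=\int_0^1e^{i\pi nu}e^{-\pi\xi(u-1/2)}\Big(\frac\pi{\sin\pi u}\Big)^{1-\theta_n}du .
\]
Notice that $p_{n+1}=n+1+\theta_n+i\xi$. Let $\ell_n^0=\log(p_{n+1}/p_n)$ for $n\ne-1$, and let $\ell_{-1}^0=i(2\arg p_0-\pi)$, which is the logarithm of $p_0/p_{-1}$ in $i\,]-2\pi,0[$.

\begin{lem}\label{lem:model}
For all $n$
\begin{equation}\label{eq:w}
p_nw_n=p_{n+1}w_{n+2},\qquad p_nw_nw_{n+1}=2i\,\frac{\cosh\pi\xi+\cos\pi\theta}{\sin\pi\theta}.
\end{equation}
Furthermore $\sum_n\varepsilon_nf(\ell^0_n)=2\pi iQ(\xi)$, where $Q$ is the decreasing diffeomorphism of $\mathbb R$ onto $]0,1[$ determined by $\alpha(Q(\xi))=\pi\xi$.
\end{lem}

\begin{proof}
The first formula follows by integrating the derivative of $e^{i\pi(n+1+i\xi)u}(\sin\pi u)^{\theta_n}$ over $[0,1]$. It shows that $p_nw_nw_{n+1}$ is independent of $n$. For $n\to\infty$ the endpoint singularities give
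\[
w_n\sim\frac{2\Gamma(\theta_n)}{(\pi n)^{\theta_n}}\times
\begin{cases}\cosh\frac\pi2(\xi+i\theta),&n\text{ even},\\ i\cosh\frac\pi2(\xi-i\theta),&n\text{ odd},\end{cases}
\]
and the second formula follows.

Let $\varphi=\sum_{n\ge0}(-1)^n\arg p_n$. The terms alternate and decrease in modulus, so $|\varphi|<\pi/2$. Since $w_0>0$, the first formula in (\ref{eq:w}) gives $\varphi=\arg\cosh\frac\pi2(\xi+i\theta)$. Thus $\tan\varphi=\tanh\frac{\pi\xi}2\tan\frac{\pi\theta}2$, or
\begin{equation}\label{eq:phi}
e^{\pi\xi}=\frac{\sin(\pi\theta/2+\varphi)}{\sin(\pi\theta/2-\varphi)} .
\end{equation}
The sum of the $\ell_n^0$ is $-2i\varphi$ over even $n$ and $i(2\varphi-\pi)$ over odd $n$. The terms
\[
\varepsilon_n\sinh\ell_n^0=(-1)^{n+1}(1-\theta)\big(p_n^{-1}+p_{n+1}^{-1}\big)
\]
telescope to $0$. Hence $Q=\frac12-\varphi/(\pi\theta)$, and (\ref{eq:phi}) becomes $\alpha(Q)=\pi\xi$.
\end{proof}

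\begin{prop}\label{prop:close}
Let $\xi=\alpha/\pi$. There is $\delta>0$ such that for large $\beta$ every solution satisfies, with suitable $A,A'\asymp1$,
\begin{align}
\ell_n&=\ell_n^0+O\big(\omega_n^\vartheta/(|n|+1)\big),&&n\in\mathbb Z,\label{eq:c1}\\
P_n&=-i\kappa h\theta^{-1}p_n\big(1+O(\omega_n^\vartheta)\big),&&\omega_n\le\delta,\label{eq:c2}\\
y_n&=A_n\beta^{\theta_n}w_n\big(1+O(\omega_n^\vartheta)\big),&&\omega_n\le\delta.\label{eq:c3}
\end{align}
Here $A_n=A$ for odd $n$ and $A_n=A'$ for even $n$.
\end{prop}

\begin{proof}
We first take $\xi=\theta\,\Re P_0/(\kappa h)$, which is bounded by Corollary \ref{cor:small}. For $n\ge0$ let $X_n=\max_{0\le m\le n}|x_m|$, and write $P_n=-i\kappa h\theta^{-1}(p_n+e_n)$. Since $p_n-p_{n-1}=2\theta\gamma_n$, (\ref{eq:P}) gives $e_0=O(X_0)$ and $e_n-e_{n-1}=O(X_n)$. Hence
\[
\frac{e_n}{p_n}=O(X_n),\qquad \frac{e_{n+1}}{p_{n+1}}-\frac{e_n}{p_n}=O\Big(\frac{X_{n+1}}{n+1}\Big).
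\]
If $\delta$ is small, then $X_{n+1}$ is small for $\omega_n\le\delta$. As $|\Im\ell_n|<\pi$ and $|\Im\ell_n^0|<\pi/2$, we get in this range
\begin{equation}\label{eq:boot}
\ell_n=\ell_n^0+O\Big(\frac{X_{n+1}}{n+1}\Big)=\frac{2\theta_n+O(X_{n+1})}{n+1}+O\Big(\frac1{(n+1)^2}\Big).
\end{equation}

Fix $\delta$ so small that the term $O(X_{n+1})$ has modulus at most $\vartheta$. For $\delta/2\le\omega_n\le2\delta$ we have $|x_n|\asymp1$ by (\ref{eq:z}) and Lemma \ref{lem:four} (i). We sum the real part of (\ref{eq:boot}) over one parity, from $n$ up to this range, and obtain $X_n\le C\omega_n^{\vartheta/2}$. The error terms in (\ref{eq:boot}) then have a bounded sum, and a second summation gives
\begin{equation}\label{eq:size}
|x_n|\asymp\omega_n^{\theta_n},\qquad\omega_n\le\delta .
\end{equation}
Thus $X_n\le C\omega_n^\vartheta$. This proves (\ref{eq:c2}), and (\ref{eq:c1}) for $\omega_n\le\delta$; for $n=-1$ we use that $\ell_{-1}^0$ stays away from $0$ and $-2\pi i$. For $\omega_n>\delta$, (\ref{eq:c1}) follows from Lemma \ref{lem:ell}.

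Since $f'(\ell)=O(\ell^2)$, Proposition \ref{prop:q} and Lemma \ref{lem:model} now give
\[
|q-Q(\xi)|\le C\sum_n\omega_n^\vartheta(|n|+1)^{-3}\le Ch^\vartheta .
\]
Hence $\xi=\alpha/\pi+O(h^\vartheta)$, and (\ref{eq:c1}) and (\ref{eq:c2}) remain true with $\xi=\alpha/\pi$.

By (\ref{eq:w}) and (\ref{eq:c1}) we have $y_n/w_n=(y_j/w_j)(1+O(\omega_n^\vartheta))$, where $j\in\{0,1\}$ has the parity of $n$. The number $y_0/w_0$ is positive. The case $n=-1$ shows that $y_1/w_1$ is real up to a relative error $O(h^\vartheta)$. Its sign is positive, because $\Im y_1>0$ and $\Im w_1>0$. This proves (\ref{eq:c3}), and $A,A'\asymp1$ by (\ref{eq:size}).
\end{proof}

{\it Proof of Theorem \ref{thm:b}.}
Formula (\ref{eq:AA}) follows by inserting (\ref{eq:c2}), (\ref{eq:c3}) and (\ref{eq:w}) in $P_0y_0y_1=1$, and using
\[
2(\cosh\alpha+\cos\pi\theta)=\frac{\sin^2\pi\theta}{\sin\pi\theta q\,\sin\pi\theta(1-q)} .
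\]
The main terms in the theorem have the coefficients $A_n\beta^{\theta_n}w_n$. Fix a parity, let $t$ be the corresponding value of $\theta_n$, and put $u_n=z_n-A_n\beta^tw_n$. By (\ref{eq:z}), (\ref{eq:c3}) and Lemma \ref{lem:ell},
\[
|u_n|\le C\omega_n^{-t}\min(1,\omega_n^\vartheta),\qquad |u_{n+2}-u_n|\le C\omega_n^{-t}/n\quad(n\ge1).
\]
We split the series $\beta^{-1}\sum u_ne^{-inh\tau}$ at $\omega_n=\Omega:=2d^{-1/(1+\vartheta)}$, noting that $\Omega\ge h$. The part with $\omega_n\le\Omega$ is $O(\Omega^{1+\vartheta-t})$. The partial sums of $e^{-inh\tau}$ over one parity are at most $1/\sin h\tau\le\beta/2d$ in modulus, so the remaining part is $O(\Omega^{-t}/d)$ by partial summation. Both parts are $O(d^{t-1}d^{-t\vartheta/(1+\vartheta)})$. Since the main term is $\asymp d^{t-1}$ and $t\vartheta/(1+\vartheta)\ge\vartheta^2/2$, the theorem follows.\hfill$\square$

\section{The entropy}

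The two terms of (\ref{eq:s}) involve all frequencies. We first show that they cancel up to a sum which is dominated by bounded $n$.

\begin{prop}\label{prop:s}
For $\beta\to\infty$
\[
s=M+\frac12\sum_{n\in\mathbb Z}\varepsilon_n(n+1)f(\ell_n)+O(h^\vartheta),\qquad
M=-\frac{i\gamma\kappa h}2\se\Big(\frac1{P_m}-\frac1{P_{m-1}}\Big).
\]
\end{prop}

\begin{proof}
We evaluate both sides of $W_1=I[K]$ from Lemma \ref{lem:ward}.

\medskip
1. {\it The right-hand side.} For $\omega>0$
\[
V(\omega)=\int\frac{\omega^2\,d\mu(E)}{E^2+\omega^2}=\pi\kappa\omega+\int\frac{\omega^2}{E^2+\omega^2}\,\big(d\mu(E)-\kappa\,dE\big).
\]
The third derivative of the integrand is $O(E^2\omega/(E^2+\omega^2)^3)$. The assumption on $\mu$ therefore gives
\[
V=\pi\kappa\omega+O(\omega^2),\qquad V'=\pi\kappa+O(\omega),\qquad |V'''|\le C(1+\omega)^{-3}.
\]
Hence $K(lh)=V'(lh)+O(h^2(1+|l|h)^{-3})$ for odd $|l|\ge3$, whereas $K(\pm h)=V'(\pm h)\mp\pi\kappa/2+O(h)$. These error terms have the sum $O(h)$. By the Cauchy--Schwarz inequality, (\ref{eq:z}) and (\ref{eq:size}), their contribution to $I[K]$ is at most
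\[
Ch^2\sum_n|z_n|^2\le Ch^{2\vartheta}\log(1/h)\le Ch^\vartheta .
\]
The terms $\mp\pi\kappa/2$ contribute $-\frac12i\gamma\kappa h\se z_m(y_{m+1}-y_{m-1})$. This equals $M$, since the part proportional to $J$ telescopes. Thus
\begin{equation}\label{eq:rhs}
I[K]=I[S]+I[\omega S']+M+O(h^\vartheta).
\end{equation}

\medskip
2. {\it The left-hand side.} By (\ref{eq:conv}) we have $\so\widehat\Sigma_nz_n=I[S]=-\gamma\se\widehat\Pi_mz_m$. Put $H=\gamma J\se\widehat\Pi_m$, which converges because $\Re\widehat\Pi_m$ is summable. By (\ref{eq:main}), formula (\ref{eq:Phi}) becomes
\[
\Phi=-\log2+\beta\lambda(q-\tfrac12)-\so\log\frac{x_n}{-inh}+\gamma\se\log(Jx_m)+H-I[S].
\]
Since $\D_11=\frac12$ and $\D_1n=\frac32n$, we have at odd and even indices respectively
\begin{align*}
z\,\D_1\widehat\Sigma&=\tfrac32-y\,\D_1x+\tfrac32z\widehat\Sigma+\lambda y,\\
z\,\D_1\widehat\Pi&=\tfrac12-y\,\D_1x+\tfrac12z\widehat\Pi+J\widehat\Pi-J(\D_1+\tfrac12)\widehat\Pi .
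\end{align*}
The sum of $(\D_1+\frac12)\widehat\Pi$ over even $|m|\le R$ telescopes to $\frac12(R+1)\Re(\widehat\Pi_R+\widehat\Pi_{R+2})$. This tends to $0$ by (\ref{eq:spec}) and dominated convergence. Using (\ref{eq:fill}), we see that the terms with $H$ and $\lambda$ cancel in $W_1+\Phi$, and
\[
W_1+\Phi=I[S]-\log2-U_1+\gamma U_0,
\]
where
\begin{align*}
U_1&=\so\Big[y_n(\D_1x)_n-\tfrac32+\log\frac{x_n}{-inh}\Big],\\
U_0&=\se\Big[y_m(\D_1x)_m-\tfrac12+\log(Jx_m)\Big].
\end{align*}
Together with (\ref{eq:s}) and (\ref{eq:rhs}) this gives
\begin{equation}\label{eq:sU}
s=M+\log2+U_1-\gamma U_0+O(h^\vartheta).
\end{equation}

\medskip
3. {\it Partial summation.} Let $n$ run through the integers with the parity of $R$, and let $L_n=\log x_n$ for odd $n$ and $L_n=\log(Jx_n)$ for even $n$. Then
\begin{align*}
\sum_{|n|\le R}y_n(\D_1x)_n&=\frac12\sum_{n=-R}^{R-2}(n+1)\sinh\ell_n+\frac{R+1}2\,\Re e^{\ell_R},\\
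\sum_{|n|\le R}L_n&=-\frac12\sum_{n=-R}^{R-2}(n+1)\ell_n+(R+1)\,\Re L_R ,
\end{align*}
and each sum on the left has $R+1$ terms. We fix $\beta$ and let $R\to\infty$.

For even $R$ we have $\ell_R=O(R^{-2})$ and $R\,\Re L_R\to0$. Hence $U_0=\frac12\se(m+1)f(\ell_m)$.

For odd $R$ we have $e^{\ell_R}=1+2/R+O(R^{-2})$ and $\Re L_R=\log(Rh)+O(R^{-2})$. By Stirling's formula
\[
\sum_{|n|\le R}\log(-inh)=(R+1)\big(\log((R+1)h)-1\big)+\log2+o(1).
\]
Hence $U_1=\frac12\so(n+1)f(\ell_n)-\log2$, and the assertion follows from (\ref{eq:sU}).
\end{proof}

{\it Proof of Theorem \ref{thm:c}.}
For real $\xi$ define
\[
G(\xi)=\frac{1-\theta}2\se\Big(\frac1{p_m}-\frac1{p_{m-1}}\Big)+\frac12\sum_n\varepsilon_n(n+1)f_n,\qquad f_n=f(\ell_n^0).
\]
We have $P_m^{-1}-P_{m-1}^{-1}=P_m^{-1}(1-e^{\ell_{m-1}})$, and $h/|P_m|\le C/(|m|+1)$ for all $m$ by (\ref{eq:c2}) and (\ref{eq:z}). Propositions \ref{prop:s} and \ref{prop:close} therefore give
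\[
|s-G(\alpha/\pi)|\le Ch^\vartheta+C\sum_n\omega_n^\vartheta(|n|+1)^{-2}\le Ch^\vartheta .
\]

It remains to calculate $G$. From $f_n=\theta_n(p_n^{-1}+p_{n+1}^{-1})-\ell_n^0$ we find that the derivative with respect to $\xi$ satisfies
\[
(n+1+i\xi)f_n'=i\theta_n^2\big(p_{n+1}^{-2}-p_n^{-2}\big).
\]
The number $\varepsilon_n\theta_n^2$ is $(1-\theta)^2$ for odd $n$ and $-\theta(1-\theta)$ for even $n$. Hence
\[
\sum_n\varepsilon_n(n+1+i\xi)f_n'=i(1-\theta)\sum_n(-1)^np_n^{-2}.
\]
One half of this cancels the derivative of the first term of $G$. All the series converge locally uniformly, so by Lemma \ref{lem:model}
\[
G'(\xi)=-\frac{i\xi}2\sum_n\varepsilon_nf_n'=\pi\xi\,Q'(\xi)=\alpha(Q(\xi))\,Q'(\xi).
\]
For $\xi\to\infty$ and $n\ne-1$ we have $f_n=O(|n+1+i\xi|^{-3})$, and the terms of the first sum in $G$ are $O(|m+i\xi|^{-2})$. Thus $G(\xi)\to0$, and also $Q(\xi)\to0$. It follows that $G(\xi)=\int_0^{Q(\xi)}\alpha(t)\,dt$, and $Q(\alpha/\pi)=q$.\hfill$\square$

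\section{Two consequences}

The estimate in Theorem \ref{thm:b} is uniform in $\beta$, so it also describes the ground state.

\begin{cor}
Every sequence of solutions with $\beta\to\infty$ has a subsequence along which $F(\tau)$ and $F(\beta-\tau)$ converge on $]0,\infty[$ to completely monotonic functions $F_+$ and $F_-$, and likewise for $B$. For $\tau\to\infty$
\[
F_\pm(\tau)\sim Ae^{\pm\alpha/2}\tau^{-1/(1+\gamma)},\qquad B_\pm(\tau)\sim A'e^{\pm\alpha/2}\tau^{-\gamma/(1+\gamma)},
\]
where $AA'$ is the main term of (\ref{eq:AA}).
\end{cor}

\begin{proof}
We choose a subsequence along which $A,A'$ converge, and along which the bounded convex functions in question converge pointwise. For fixed $\tau$, the contribution of $E<0$ to $F(\tau)$ has a derivative $O(1/\beta)$, so the limit is completely monotonic. The same applies to the other three functions. Now apply Theorem \ref{thm:b}.
\end{proof}

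The local spin susceptibility is $\chi=\int_0^\beta F(\tau)F(\beta-\tau)\,d\tau$. By Theorem \ref{thm:b} the integrand is $\asymp d^{-2\theta}$ for large $d$, and it is at most 1 everywhere. We obtain the three regimes found in \cite{pgks}.

\begin{cor}
For $\beta\to\infty$ we have $\chi\asymp\beta^{(\gamma-1)/(\gamma+1)}$ if $\gamma>1$, $\chi\asymp\log\beta$ if $\gamma=1$, and $\chi\asymp1$ if $\gamma<1$.
\end{cor}

\end{document}
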